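\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\D}{\mathbb D}
\newcommand{\cO}{\mathcal O}\newcommand{\fo}{\mathfrak o}\newcommand{\fq}{\mathfrak q}
\newcommand{\cA}{\mathcal A}\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\sS}{\mathscr S}\newcommand{\sT}{\mathscr T}\newcommand{\sK}{\mathsf K}
\newcommand{\fX}{\mathfrak X}\newcommand{\fY}{\mathfrak Y}
\newcommand{\ad}{{\rm ad}}\newcommand{\der}{{\rm der}}\newcommand{\scon}{{\rm sc}}
\newcommand{\dR}{{\rm dR}}\newcommand{\ve}{\varepsilon}
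\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Sh}{Sh}\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\SU}{SU}\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Spf}{Spf}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\im}{im}\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Normalization in integral models]{On the normalization in integral models of Shimura varieties:\\ Counterexamples at every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The integral model of a Shimura variety of Hodge type is the normalization of its closure in a Siegel moduli scheme. We prove that the normalization cannot be omitted. For every prime $p$, we give a Shimura datum with special maximal level at $p$ whose closure is not normal for any Hodge embedding, any lattice and any level away from $p$. For $p=2$, we also give canonical integral models with a non-zero tangent vector along which every abelian scheme on the model is constant. These models admit no unramified morphism to a moduli space of abelian varieties, even after a finite \'etale cover.
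\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Shimura varieties of Hodge type parametrize abelian varieties with Hodge classes. This description is not available in characteristic $p$, and their integral models are defined indirectly. Let $(G,X)$ be a Shimura datum with reflex field $E$, let $v\mid p$ be a place of $E$, and let $\sK=\sK_p\sK^p$ be a neat level. One chooses a Hodge embedding $G\subset\GSp(V,\psi)$, a $\sK$-stable lattice $\Lambda\subset V$ on which $\psi$ is integral, and a prime-to-$p$ level for $\GSp$, such that $\Sh_\sK(G,X)$ is closed in the generic fiber of the resulting Siegel moduli scheme $\cA$ over $\cO_{E,(v)}$. Writing $\sS^-$ for its closure and $\sS$ for the normalization of $\sS^-$, we have maps
\[
\sS\longrightarrow\sS^-\subset\cA .
\]
For parahoric or stabilizer level and a suitable $\Lambda$, the scheme $\sS$ is the canonical integral model of Pappas--Rapoport \cite{PR24}, see also \cite{DvHKZ}. The \emph{normalization problem} asks whether the choices can be made so that $\sS=\sS^-$, that is, whether the canonical model is a closed subscheme of a moduli space of abelian varieties.

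Kisin \cite{Kis10} showed that $\sS\to\cA$ is unramified at hyperspecial level. Kisin--Pappas \cite{KP18} and Kisin--Pappas--Zhou \cite{KPZ} extended this to parahoric level for well-chosen embeddings. Building on \cite{Kis10,KP18}, Xu \cite[Thms.~1.1.1, 1.1.3]{Xu} proved that the normalization is redundant at hyperspecial level, and at parahoric level if $G_{\Q_p}$ is residually split; a later version of that work allows quasi-split groups. The parahoric statement is proved in the framework of \cite{KP18}, where $p$ is odd, $G_{\Q_p}$ is tamely ramified and $p\nmid\#\pi_1(G_\der)$. Canonical models are now known to exist without these hypotheses. We show that in this generality the problem has a negative answer at every prime.

\begin{thm}[Lem.~\ref{data.lem}, Thm.~\ref{main.thm}]\label{A}
Let $p$ be any prime. There is a Shimura datum $(G,X)$ of Hodge type, with $G_{\Q_p}$ quasi-split and split by $\Q_p(\sqrt p)$, and a stabilizer $\sK_p$ of a special vertex, with the following property. For every place $v\mid p$, every Hodge embedding, every lattice and all levels away from $p$, the morphism $\sS\to\cA$ is ramified at some point. In particular, $\sS^-$ is not normal and its special fiber is not reduced.
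\end{thm}

For odd $p$ these groups are tamely ramified and residually split. Thus the hypothesis on $\pi_1(G_\der)$ cannot be removed from Xu's theorem for any odd $p$. Our smallest example has $p=2$. It is a unitary Shimura variety of dimension $6$ for the field $\Q(\sqrt2,\sqrt{-7})$, and it parametrizes abelian varieties of dimension $12$.

Here is the mechanism. Let $n\geq 2p$ be a multiple of $p$. We use a unitary moduli scheme $\sT$, with universal abelian scheme $A$, which has a completed local ring
\[
\cO_K[[Y]]\big/\big(\ext^2Y,\ \tr Y-2\sqrt p\big),\qquad Y=(Y_{ij})_{1\le i,j\le n}.
\]
The matrix $Y$ records the Hodge filtration of $A$. As $p\mid n$, the equation $Y=\ve\cdot1$ with $\ve^2=0$ defines a tangent vector $\xi$ of the special fiber. Satake's exterior powers \cite{Sat65} produce further abelian schemes from $A$. The Hodge filtration of the $m$-th one is recorded by the derivation which $Y$ induces on $\ext^m$, and this equals $m\ve$ along $\xi$. If $G_\der$ is the quotient of the special unitary group by its central $p$-torsion, then only exponents with $p\mid m$ occur in Hodge embeddings of $G$. So $\xi$ dies in $\cA$. However, $Y$ is integral over the functions which remain visible, and so $\xi$ survives in the normal scheme $\sS$.

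In this example the defect depends on $G$ and not only on $G_\ad$, since $A$ does vary along $\xi$. In type $D^{\mathbb H}$ at $p=2$ the defect is intrinsic to the scheme $\sS$. Let $k$ be an algebraic closure of the residue field at $v$.

\begin{thm}[Thm.~\ref{D.thm}]\label{B}
Let $p=2$ and let $r\ge5$ be odd. There is a canonical integral model $\sS$ of Hodge type, with special parahoric level and of type $D_r^{\mathbb H}$, and a non-zero tangent vector $\Spec k[\ve]\to\sS\otimes k$ along which every abelian scheme over $\sS$ is constant. The same holds for abelian schemes over finite \'etale covers of $\sS$, after any finite extension of the base. Hence no such surjective cover admits an unramified morphism to a moduli stack of polarized abelian varieties.
\end{thm}

In particular, this model represents no moduli problem of polarized abelian varieties with extra structure which lifts in at most one way across nilpotent thickenings. Endomorphisms and prime-to-$p$ level structures are of this kind.

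The corresponding phenomenon for local models is due to Haines--Louren\c co--Richarz \cite{HLR}. They show that the Lie algebra of $\ker(G_\scon\to G_\der)$ gives tangent vectors which make affine Schubert varieties non-normal \cite[Cor.~5.12, Cor.~6.2]{HLR}, and $\xi$ is such a vector. In \cite[\S9]{HLR} they find non-normal orbit closures of Hodge type for $p=2$ in type $D$. Their list has no examples for odd $p$, because it leaves out the higher exterior powers of $\SU(n-1,1)$. These local results do not determine the structure of $\sS^-$: the comparison of $\sS^-$ with an orbit closure in \cite{KP18,KPZ} assumes that the normal local model embeds in the Grassmannian, which is exactly what fails. We therefore use no local model diagram for $\sS$ or $\sS^-$, and we use only the normality of $\sS$.

\subsection{Leitfaden}
Section~\ref{data.sec} defines the Shimura data. Section~\ref{dR.sec} contains the $p$-adic Hodge theory and constructs the function which detects $\xi$. Section~\ref{unitary.sec} introduces $\sT$ and $\xi$. Section~\ref{exterior.sec} shows that exterior powers are constant along $\xi$. Theorem~\ref{A} is proved in Section~\ref{main.sec}, and Theorem~\ref{B} follows by superrigidity in Section~\ref{D.sec}.

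\subsection{Conventions}
Let $k=\bar{\mathbb F}_p$ and $\breve\Q_p=W(k)[1/p]$. We identify an algebraic closure $\bar K$ of $\breve\Q_p$ with $\C$, so as to induce the given place $v$. Let $\pi\in\C$ be the positive square root of $p$. The letter $K$ denotes a finite extension of $\breve\Q_p(\pi)$ in $\bar K$, which we enlarge when needed.

Let $F=\Q(\sqrt p)$. Choose an imaginary quadratic field $L_0\subset\C$ in which $p$ splits, so that $L_0\subset\Q_p$, and put $L=L_0\otimes_\Q F$. Let $\tau_\pm\colon L\to\C$ be the $L_0$-embeddings with $\sqrt p\mapsto\pm\pi$. They induce the same prime $\fq$ of $L$. Writing $u$ for $\sqrt p\in F$, we have
\[
\fo:=\Z_p[u]/(u^2-p)=\cO_F\otimes\Z_p=\cO_{L_\fq}.
\]
For an abelian scheme $B$, we write $\D(B)$ for its first de Rham homology and $\Fil(B)$ for the kernel of $\D(B)\to\Lie B$. We say that $B$ is \emph{constant along} a $k[\ve]$-point if its pullback is the trivial deformation. Reductive group schemes have connected fibers.

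\section{The Shimura data}\label{data.sec}

\subsection{The groups}
Consider a hermitian space for $L/F$ with an orthogonal basis of vectors of norm $\pm1$. Its realification is the sum of its base changes along $\tau_+$ and $\tau_-$. We give it the complex structure $J$ which is $i$ on the negative basis vectors at $\tau_+$ and on the positive ones at $\tau_-$, and is $-i$ on the others. Let $-d$ be the discriminant of $L_0$, and let $\psi$ be the trace to $\Q$ of $\sqrt{-d}/(2\sqrt p)$ times the hermitian form. For one choice of $\sqrt{-d}$, the alternating form $\psi$ polarizes $J$.

Let $V_n=L^n$ with the form $\diag(-1,1,\dots,1)$, and let $\SU_n$ be its special unitary group over $F$. We define a hermitian space $V_0$, a simply connected $F$-group $G_0$ acting on it, and a Chevalley group $H$ in two cases.
\begin{enumerate}
\item[(A)] Let $n\ge2p$ be a multiple of $p$. Put $V_0=\ext^pV_n$, $G_0=\SU_n$ and $H=\SL_n$.
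\item[(D)] Let $p=2$, $n=4$, and let $r\geq5$ be odd. Put $V_0=\ext^2V_4\oplus V_2^{\oplus(r-3)}$. Equip it with the quadratic form which is the Pfaffian on $\ext^2V_4$ and $xy$ on each $V_2$. Let $G_0$ be the simply connected cover of the stabilizer of this form in $\SU(V_0)$, and put $H=\mathrm{Spin}_{2r}$. At both real places, $G_0$ is isogenous to $\mathrm{SO}^*(2r)$.
\end{enumerate}
The bases identify $G_{0,L}$ with $H_L$, and hence $G_0(F\otimes\Q_p)$ with $H(\fo[1/p])$. Let $\iota\colon\SU_n\to G_0$ be the identity in case (A) and the lift of $\ext^2$ in case (D). It corresponds to a closed immersion $\iota\colon\SL_n\to H$ onto the derived group of a Levi subgroup.

Let $\mu$ be the minuscule cocharacter of $H_\ad$ given by multiplying the negative basis vectors of $V_0$ by $t$. With $\mu_n(t)=\diag(t,1,\dots,1)$ we have
\begin{equation}\label{mu.eq}
\mu(t)\,\iota(s)\,\mu(t)^{-1}=\iota\big(\mu_n(t)\,s\,\mu_n(t)^{-1}\big).
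\end{equation}
The complex structure on $V_0$ defines a point $h_0$ of a hermitian symmetric domain $X^+$ for $\Res_{F/\Q}G_0$. Under $\tau_\pm$, its Hodge cocharacter in $H_\ad\times H_\ad$ is $(\mu,\mu^{-1})$.

\begin{dfn}
A Shimura datum $(G,X)$ of Hodge type is \emph{of type} (A) or (D) if $G_\scon=\Res_{F/\Q}G_0$ and $X^+$ is a component of $X$. In case (A) we require in addition that the $p$-torsion of the center of $G_\scon$ maps trivially to $G$.
\end{dfn}

\begin{lem}\label{data.lem}
\begin{enumerate}
\item In both cases there are such data for which $G_{\Q_p}$ is quasi-split and split by $\Q_p(\sqrt p)$.
\item An irreducible representation of $H_\C\times H_\C$ on which $(\mu,\mu^{-1})$ has at most two weights is trivial, or is a minuscule representation of one factor. In case \textup{(D)} the latter is the vector representation.
\item For every datum of type \textup{(A)} or \textup{(D)}, the field $K_0:=E\cdot\breve\Q_p$ contains $\pi$.
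\end{enumerate}
\end{lem}
\begin{proof}
For (1), let $G\subset\GSp(V_0,\psi)$ be generated by the image of $\Res_{F/\Q}G_0$ and the torus of scalars $z\in L^\times$ with $z\bar z\in\Q^\times$. The homomorphism defined by $J$ factors through $G_\R$.

Part (2) is a special case of \cite[1.3.7--1.3.9]{Del79}. Take $\mu$ dominant. A representation of highest weight $(\lambda_+,\lambda_-)$ has $1+\sum_\pm\langle\lambda_\pm-w_0\lambda_\pm,\mu\rangle$ weights. In case (A), each fundamental weight contributes $1$. In case (D), the weight $\omega_j$ contributes $j$ for $j\le r-2$, and each spin weight contributes $(r-1)/2\geq 2$.

For (3), an element of $\Gal(\bar K/K_0)$ moving $\pi$ would exchange $\tau_+$ and $\tau_-$. It would carry $(\mu,\mu^{-1})$ to $(\mu^{-1},\mu)$. These are not conjugate, because $n\geq3$ in case (A) and $r$ is odd in case (D).
\end{proof}

\subsection{Stable lattices}
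For a non-zero minuscule weight $\lambda$ of $H$, let $W_\lambda$ be the Weyl module over $\Z_p$.

\begin{lem}\label{lattice.lem}
Every $H(\fo)$-stable $\Z_p$-lattice in a sum of trivial representations and representations $W_\lambda\otimes\fo[1/p]$ has the form $N_0\oplus\bigoplus_\lambda W_\lambda\otimes_{\Z_p}N_\lambda$. Here $N_0$ is a trivial module and each $N_\lambda$ is a free $\fo$-module.
\end{lem}
\begin{proof}
The root elements act as $x_\alpha(c)=1+ce_\alpha$, so the lattice is stable under $ce_\alpha$ for all $c\in\fo$. Up to sign, $e_\alpha e_{-\alpha}$ is the projector onto the weights $\chi$ with $\langle\chi,\alpha^\vee\rangle=1$. These projectors separate the minuscule weights from each other and from $0$. The $e_\alpha$ connect all weight lines of each $W_\lambda$, with coefficients $\pm1$. Hence the non-unital ring generated by the $ce_\alpha$ is $\prod_\lambda\End_\fo(W_\lambda\otimes\fo)$, and it kills the trivial part. The lemma follows by Morita equivalence.
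\end{proof}

\section{De Rham lattices and orbit closures}\label{dR.sec}

\subsection{Preliminaries on $p$-adic Hodge theory}
Let $C$ be the completion of $\bar K$. We use the following three results, which hold for all $p$.
\begin{enumerate}
\item[(a)] On a smooth rigid space over $K$, there is an exact tensor functor $D_\dR$ from de Rham $\Q_p$-local systems to filtered vector bundles, compatible with pullback. For an abelian scheme $B$, it sends $V_pB$ to $\D(B)$ with its Hodge filtration \cite[Thms.~7.6, 8.8]{Sch13}.
\item[(b)] There is a tensor functor $T\mapsto\mathsf M(T)$ from lattices in de Rham representations of $\Gal(\bar K/K)$ to finite free $A_{\inf}$-modules, with $\mathsf M(T)\otimes W(C^\flat)=T\otimes W(C^\flat)$. The module $T_\dR:=\mathsf M(T)\otimes_\theta\cO_C$ is a lattice in $D_\dR(T[1/p])\otimes_KC$. For an abelian scheme $B$ over $\cO_K$, we have $(T_pB)_\dR=\D(B)\otimes\cO_C$. See \cite[Thm.~4.28]{BMS} and \cite[\S8, Thm.~8.7]{CK}.
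\item[(c)] Let $\fY$ be a normal formal scheme which is flat and formally of finite type over $\cO_K$. A function on its rigid generic fiber which is integral at all classical points is a function on $\fY$ \cite[Thm.~7.4.1]{dJ}. In particular, the generic fiber is connected if $\fY$ is.
\end{enumerate}

\begin{lem}\label{linear.lem}
If $T$ in \textup{(b)} has an $\fo$-action, then $T_\dR$ is free over $\fo\otimes\cO_C$. The functor $T\mapsto T_\dR$ commutes with $\fo$-linear tensor products, duals, symmetric powers and exterior powers.
\end{lem}
\begin{proof}
Put $\mathsf M=\mathsf M(T)$. The module $\mathsf M/u\mathsf M\cong u\mathsf M/p\mathsf M\subset\mathsf M/p\mathsf M$ is finitely generated and torsion-free over the valuation ring $\cO_C^\flat$, hence free. By Nakayama's lemma and a comparison of ranks, $\mathsf M$ is free over $\fo\otimes A_{\inf}$.

Let $\Phi$ be one of the operations. After inverting $p$, it is a natural direct summand of a $\Q_p$-linear tensor construction, so $\mathsf M(\Phi T)[1/p]=\Phi(\mathsf M)[1/p]$. Both $\mathsf M(\Phi T)$ and $\Phi(\mathsf M)$ become $\Phi(T)\otimes W(C^\flat)$ over $W(C^\flat)$. They agree because $A_{\inf}=A_{\inf}[1/p]\cap W(C^\flat)$.
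\end{proof}

\subsection{Bases with $\Gamma$-structure}
A possibly non-unital homomorphism $\fo\to\End(B)\otimes\Z_p$ cuts out a direct factor $\cQ$ of $B[p^\infty]$ with $\fo$-action. We call it an \emph{$\fo$-factor}. Over a $p$-adically complete base, it comes with summands $\D(\cQ)$ and $\Fil(\cQ)$ of $\D(B)$ and $\Fil(B)$.

Let $R$ be a normal, flat, complete Noetherian local $\cO_K$-algebra with residue field $k$ and smooth rigid generic fiber $\fX$. Let $W$ be a finite free $\Z_p$-module, and let $\Gamma\subset\GL(W)$ be a closed reductive subgroup scheme containing the scalars. Let $\cQ$ be an $\fo$-factor over $R$. Suppose that a fiber of $T_p\cQ$ is identified with $W\otimes\fo$, and that the monodromy over $R[1/p]$ lies in $\Gamma(\fo)$. Each $\Gamma$-invariant tensor of $W$ then gives a section of a local system, and so by (a) a tensor of $\D(\cQ)$ on $\fX$. A \emph{$\Gamma$-basis} is an $\fo\otimes R$-linear isomorphism $W\otimes\fo\otimes R\cong\D(\cQ)$ matching all these tensors.

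The following is a variant of Kisin's integrality argument in \cite{Kis10}.

\begin{prop}\label{basis.prop}
There is a $\Gamma$-basis. Any two differ by an element of $\Gamma(\fo\otimes R)$.
\end{prop}
\begin{proof}
By Lemma~\ref{linear.lem} at one classical point, the closed fiber of $\D(\cQ)$ is free over $\fo\otimes k$. Hence $\D(\cQ)$ has an $\fo\otimes R$-basis $\beta_0$. By (a), tensor-preserving isomorphisms $\beta$ exist \'etale locally on $\fX$. The classes of $\beta^{-1}\beta_0$ glue to a point $z$ of $\Gamma\backslash\GL(W)$ with values in $\fo\otimes\cO(\fX)$. This quotient is an affine $\Z_p$-scheme \cite[\S\S9.4, 9.7]{Alp14}.

A function $\varphi$ on the quotient is a $\Gamma$-invariant element of $\mathrm{Sym}\big((W^\vee)^{\oplus\operatorname{rk}W}\big)\otimes(\det W)^{\otimes j}$ for some $j$. The value $\varphi(z)$ is obtained by evaluating the de Rham realization of this tensor on $\beta_0$. By (b) and Lemma~\ref{linear.lem}, it is integral at every classical point. By (c) it lies in $\fo\otimes R$. Thus $z$ is an $\fo\otimes R$-point. It lifts to $\GL(W)(\fo\otimes R)$, because $\Gamma$ is smooth and $\fo\otimes R$ is strictly Henselian. Changing $\beta_0$ by this lift gives a $\Gamma$-basis. The second claim holds since $\Gamma$ is closed in $\GL(W)$ and $R$ is flat.
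\end{proof}

\subsection{Orbit closures}
For an $\cO_K$-algebra $R'$ and $U\in\End(W\otimes R')$ with $U^2=p$, put
\[
\Fil(U):=(u-U)(W\otimes\fo\otimes R').
\]
The quotient by $\Fil(U)$ is $W\otimes R'$, with $u$ acting as $U$. As in \cite{PR03}, these matrices form an open \emph{chart} in the projective scheme of $\fo$-stable direct summands of $W\otimes\fo$ of corank $\operatorname{rk}W$.

Let $\mu$ be a cocharacter of $\Gamma$ with weights $0$ and $1$. Write $W=W^0\oplus W^1$, let $e_\mu\in\Lie\Gamma$ be the projector onto $W^1$, and put $U_\mu=\pi(2e_\mu-1)$. The group $\mathbf\Gamma=\Res_{\fo/\Z_p}\Gamma_\fo$ is smooth with connected fibers. Let $M$ be the reduced closure over $\cO_K$ of the orbit $\mathbf\Gamma_K\cdot\Fil(U_\mu)$. It contains the point $y=\Fil(0)\in M(k)$, which is fixed by $\mathbf\Gamma_k$.

\begin{lem}\label{chart.lem}
The generic fiber of $M$ is smooth. Its $\bar K$-points in the chart are the $U_{\mu'}$, where $\mu'$ is conjugate to $\mu$ under $\Gamma(\bar K)$.
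\end{lem}
\begin{proof}
Use $u\mapsto\pm\pi$ to write $\fo\otimes\bar K=\bar K\times\bar K$. Then
\begin{equation}\label{fil.eq}
\Fil(U)=\big(\im(\pi-U),\ \im(\pi+U)\big),\qquad\Fil(U_\mu)=(W^0,W^1).
\end{equation}
The stabilizers of $W^0$ and $W^1$ are parabolic, so the orbit is closed in the generic fiber. A point $(g_+W^0,g_-W^1)$ lies in the chart exactly when the two subspaces are complementary. Their stabilizers contain a common maximal torus. This torus contains a conjugate $\mu'$ of $\mu$ with weight one space $g_-W^1$. The subspace $g_+W^0$ is a $\mu'$-stable complement, so it is the weight zero space.
\end{proof}

\begin{dfn}
We say that $\cQ$ is \emph{of type $(\Gamma,\mu)$} if the identification with $W\otimes\fo$ is made at a classical point $a$ of $\fX$ with the following properties. The Galois action at $a$ commutes with $\mu$, so that $\cQ_a=\cQ_a^0\times\cQ_a^1$. Moreover, $\Lie\cQ_a^j$ has rank $\operatorname{rk}W^j$, and $u$ acts on it by $\pi$ for $j=1$ and by $-\pi$ for $j=0$.
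\end{dfn}

Let $M^\nu\to M$ be the normalization. It is finite, $\mathbf\Gamma$-equivariant, and an isomorphism on generic fibers.

\begin{cor}\label{map.cor}
If $\cQ$ is of type $(\Gamma,\mu)$, then its Hodge filtration in any $\Gamma$-basis defines a morphism $\Spec R\to M$ sending the closed point to $y$. This morphism lifts uniquely to $M^\nu$.
\end{cor}
\begin{proof}
Apply Proposition~\ref{basis.prop} to $\cQ_a$ and the centralizer of $\mu$. In the resulting basis, $\Fil(\cQ_a)$ contains $\Fil(U_\mu)$, and the two are equal by rank. So in any $\Gamma$-basis, $a$ maps into $M$ and the closed point maps to $y$.

By (a), the Hodge filtration at each classical point is an exact tensor filtration, and hence is split by a cocharacter of $\mathbf\Gamma$. Its conjugacy class is determined by the ranks of the graded pieces in all representations, so it is constant on the connected space $\fX$. Thus all classical points map into $M$, and so does $\Spec R$. The lift exists because $R$ is normal and flat.
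\end{proof}

\subsection{A function on the normalization}\label{eta.sec}
We now take $W=W_\lambda\otimes\Z_p^c$, with $c\ge1$ and $\lambda$ as in Lemma~\ref{data.lem}\,(2). The map $H_\ad\times\PGL_c\to\PGL(W)$ is a monomorphism on a maximal torus and on the root groups. So it is a monomorphism, and hence a closed immersion \cite[Thm.~5.3.5]{Con14}. Let $\Gamma\subset\GL(W)$ be the preimage of its image. The cocharacter $\mu$ of $H_\ad$ lifts to a cocharacter of $\Gamma$ with weights $0$ and $1$, again called $\mu$. For each conjugate $\mu'$ we have $e_{\mu'}-e_\mu\in\Lie H_{\bar K}$.

\begin{prop}\label{eta.prop}
The map $U_{\mu'}\mapsto2\pi(e_{\mu'}-e_\mu)$ extends to a morphism $\eta$ from the preimage of the chart in $M^\nu$ to the affine space $\Lie H$ over $\cO_K$.
\end{prop}
\begin{proof}
By normality, it suffices to check integrality at points with values in the ring of integers $\cO'$ of a finite extension of $K$. If $U_{\mu'}$ is such a point, then $2\pi e_{\mu'}=U_{\mu'}+\pi$ lies in $\Lie\Gamma_{\cO'}$. Denote images in $\Lie H_\ad$ by a bar, and put $Z=2\pi\bar e_{\mu'}\in\Lie H_{\ad,\cO'}$. We must show that $Z-2\pi\bar e_\mu$ lies in the sublattice $\Lie H_{\cO'}$.

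The flag variety is proper, so some $g\in H(\cO')$ conjugates the image of $\mu'$ in $H_\ad$ into the standard Borel subgroup. Then
\[
\Ad(g)Z=2\pi\bar e_{w\mu}+Z',
\]
where $w$ is in the Weyl group and $Z'$ is an integral element of the nilradical. The nilradical is the same for $H$ and $H_\ad$, and $w\mu-\mu$ lies in the coroot lattice. Hence $\Ad(g)Z-2\pi\bar e_\mu\in\Lie H_{\cO'}$. Finally, $\Ad(g)Z-Z\in\Lie H_{\cO'}$, as one sees by differentiating the commutator map $H\times H_\ad\to H$.
\end{proof}

\section{A unitary moduli scheme}\label{unitary.sec}

\subsection{Local structure}
Let $\Lambda_n=\cO_{L_0}[\sqrt p]^n\subset V_n$. The form $\psi$ is integral on $\Lambda_n$ and perfect at $p$. Fix $N\ge3$ prime to $p$. Consider the moduli scheme over $\cO_K$ of abelian schemes $A$ of dimension $2n$ with $\cO_{L_0}[\sqrt p]$-action, a compatible polarization of the type of $\psi$, and a level $N$ structure. We impose a wedge condition as in \cite{Pap00}: the $\fo$-factor $\cP=A[\fq^\infty]$ has dimension $n$, and the endomorphism $Y=u+\pi$ of $\Lie\cP$ satisfies
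\begin{equation}\label{wedge.eq}
\ext^2Y=0,\qquad\tr Y=2\pi.
\end{equation}
The abelian variety $(V_n\otimes\R,J)/\Lambda_n$ has complex multiplication. After enlarging $K$, it defines an $\cO_K$-point $a$. At this point $Y=2\pi E_{11}$, where $E_{11}$ is the first diagonal matrix unit. Let $\sT$ be the connected component containing $a$, and let $x\in\sT(k)$ be the reduction of $a$.

\begin{lem}\label{normal.lem}
The scheme $\sT$ is normal and flat over $\cO_K$, with smooth generic fiber. Over the completed local ring at any $k$-point, $\D(\cP)$ has a basis in which $\Fil(\cP)=\Fil(Y-\pi)$.
\end{lem}
\begin{proof}
At a $k$-point, $\D(\cP)$ is free of rank $n$ over $\fo\otimes k$, because $\fo\otimes W(k)$ is a discrete valuation ring. A general $n$-tuple in $\D(\cP)$ is a basis and also maps to a $k$-basis of $\Lie\cP$. Lifting such a tuple gives the second claim.

The polarization identifies $A[p^\infty]$ with $\cP\times\cP^\vee$. So deformations of $A$ with its structure are deformations of $\cP$ with its $\fo$-action. The equations \eqref{wedge.eq} imply $(Y-\pi)^2=p$. By the theory of local models in the EL case \cite[Ch.~3]{RZ96}, the completed local rings of $\sT$ are therefore completed local rings of the scheme of $n\times n$ matrices satisfying \eqref{wedge.eq}. This scheme is a hypersurface in the cone of matrices of rank at most one, whose fibers are integral and Cohen--Macaulay. So it is flat and Cohen--Macaulay. It is smooth over $\cO_K$ away from the point $Y=0$, which has codimension $2n-1$. Hence it is normal.
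\end{proof}

The lemma holds for every $K$. Since $\sT$ has the section $a$, its generic fiber is geometrically connected, and the same is true for every connected finite \'etale cover $\sT'\to\sT$. We have $\sT(\C)=\Delta\backslash X_n$, where $X_n$ is the $\SU_n(F\otimes\R)$-orbit of $J$ and $\Delta\subset\SU_n(F)$ is the principal congruence subgroup of level $N$. We write $\Delta'\subset\Delta$ for the subgroup attached to $\sT'$, and $T=T_p\cP$ for the Tate module on generic fibers.

\begin{dfn}
At $x$ we have $Y=0$. Let $\xi\colon\Spec k[\ve]\to\sT\otimes k$ be the tangent vector at $x$ which Grothendieck--Messing theory attaches to the lift $\Fil(\ve\cdot1)$ of the Hodge filtration. Along $\xi$ we have $Y=\ve\cdot1$. This satisfies \eqref{wedge.eq} because $\ve^2=0$ and $p\mid n$.
\end{dfn}

\subsection{Monodromy}

\begin{lem}\label{monodromy.lem}
For every connected finite \'etale cover $\sT'\to\sT$, the group $\Delta'$ is dense in $\SL_n(\fo)$.
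\end{lem}
\begin{proof}
For $\sT$ itself this is strong approximation. We may assume that the cover is Galois, so that the closure $\Pi$ of $\Delta'$ is normal in $\SL_n(\fo)$. For $n\geq3$, every proper normal subgroup of $\SL_n(\fo)$ is central modulo $u$ \cite{Kli61}. So it suffices to show that $\Pi$ does not act by scalars on $T/uT$.

The plane spanned by the first two basis vectors of $V_n$ is hyperbolic. Hence it has an orthogonal basis with norms $-\sqrt p$ and $\sqrt p$. These vectors span negative lines at $\tau_+$ and at $\tau_-$ respectively, and so define a CM point of $X_n$. After enlarging $K$, we get a point $b\in\sT(\cO_K)$. The CM type shows that the multiplicative part and the \'etale quotient of $\cP_b$ have $\fo$-height one. It also shows that $u$ acts by $-\pi$ on the Lie algebra of the remaining subquotient $\cP'$.

For $q\in1+\mathfrak m_K$, let $\mathcal E_q$ be the extension of $\Q_p/\Z_p$ by $\mu_{p^\infty}$ with Serre--Tate parameter $q$. The group $(\mathcal E_q\otimes\fo)\times\cP'$ lifts the special fiber of $\cP_b$ and satisfies \eqref{wedge.eq}. So it defines a point $b_q\in\sT(\cO_K)$, and this point lifts to $\sT'$.

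Enlarge $K$ so that the Galois action on $T/uT$ at $b_1$ is trivial. Then $\pi_1(\sT'_K)$ and $\Pi$ have the same image in $\GL(T/uT)$. Now let $q-1$ be a uniformizer of $K$. Then $q$ is not a $p$-th power, so the Galois image at $b_q$ contains a non-trivial transvection.
\end{proof}

\section{Abelian schemes attached to exterior powers}\label{exterior.sec}

Let $\sT'\to\sT$ be a connected finite \'etale cover, and lift $a$ to $\sT'$.

\begin{dfn}
An abelian scheme $B$ over $\sT'_K$ is \emph{$p$-exterior} if $\Delta'$ acts on $H_1(B_a(\C),\Q)$ through an algebraic representation of $\Res_{F/\Q}\SU_n$ of the following kind. Each non-trivial irreducible constituent over $\C$ is the $m$-th exterior power of the standard representation of one factor $\SL_n$, with $p\mid m$.
\end{dfn}

Let $B$ be $p$-exterior, with good reduction at $a$. By Lemma~\ref{monodromy.lem}, the lattice $T_pB_a$ is stable under $\SL_n(\fo)$. By Lemma~\ref{lattice.lem}, evaluation is an isomorphism of local systems on $\sT'_K$,
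\begin{equation}\label{tate.eq}
N_0\ \oplus\bigoplus_{0<m<n,\ p\mid m}\ext^m_\fo T\otimes_\fo N_m\ \xrightarrow{\ \sim\ }\ T_pB .
\end{equation}
Here $N_0=(T_pB)^{\Delta'}$ and $N_m=\Hom_{\Delta'}(\ext^m_\fo T,T_pB)$. These are representations of $\Gal(\bar K/K)$, and restricting to $a$ shows that they are de Rham.

The projectors in \eqref{tate.eq}, and the action of $\fo$ on each summand with $m>0$, come from $\End(B)\otimes\Z_p$. Indeed, they lie in $\mathcal Z\otimes\Q_p$, where $\mathcal Z$ is the center of $\End_{\Delta'}H_1(B_a(\C),\Q)$. The algebra $\mathcal Z$ acts by scalars on the complex isotypic components, and these are sub-variations of Hodge structure \cite[Prop.~1.13]{Del87}. So $\mathcal Z\subset\End(B_{\bar K})\otimes\Q$. Our operators are integral and defined over $K$, because they are endomorphisms of the local system $T_pB$. Thus $B[p^\infty]=\cQ_0\times\prod_m\cQ_m$, where the $\cQ_m$ are $\fo$-factors.

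By (b) and Lemma~\ref{linear.lem} at $a$, we have $\D(\cQ_{m,a})\otimes\cO_C=\ext^m\D(\cP_a)\otimes(N_m)_\dR$. Hence $(N_m)_\dR=D_m\otimes\cO_C$ for a free $\fo\otimes\cO_K$-lattice $D_m$ in $D_\dR(N_m[1/p])$. Put $D_0=\D(\cQ_{0,a})$.

Let $R$ be the completed local ring of $\sT'$ at a $k$-point, and choose a basis of $\D(\cP)$ as in Lemma~\ref{normal.lem}. Let $Y^{(m)}$ be the derivation induced by $Y$ on $\ext^mR^n$. Since $Y/2\pi$ is a projector of rank one, $Y^{(m)}/2\pi$ is a projector, and so $(Y^{(m)}-\pi)^2=p$. We define a free $R$-module with a direct summand by
\begin{align*}
\mathcal D&=(D_0\otimes R)\oplus\bigoplus_m\ext^m\D(\cP)\otimes_{\fo\otimes\cO_K}D_m,\\
\mathcal F&=(\Fil(\cQ_{0,a})\otimes R)\oplus\bigoplus_m\Fil(Y^{(m)}-\pi)\otimes_{\fo\otimes\cO_K}D_m .
\end{align*}

\begin{prop}\label{hodge.prop}
Let $\sT^\sharp\to\sT'$ be a proper morphism from a normal flat $\cO_K$-scheme which is an isomorphism on generic fibers. Assume that $B$ extends to an abelian scheme over $\sT^\sharp$. Let $\fY\to\Spf R$ be the completion of $\sT^\sharp$ along the fiber over our $k$-point. Then $(\D(B),\Fil(B))$ on $\fY$ is the pullback of $(\mathcal D,\mathcal F)$.
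\end{prop}
\begin{proof}
By (a), the isomorphism \eqref{tate.eq} identifies $\mathcal D$ with $\D(B)$ on the rigid generic fiber. By (b) and Lemma~\ref{linear.lem}, it matches the lattices at all classical points. Applying (c) to its matrix entries and to those of its inverse, we see that it extends to an isomorphism over $\fY$.

By flatness, it suffices to compare the filtrations on the generic fiber. Only the summands with $m>0$ need an argument. Decompose them according to $u=\pm\pi$. Each $\ext^m\D(\cP)_\pm$ has exactly two non-zero graded pieces, while $\D(B)$ has at most two. So each $D_m[1/p]_\pm$ has at most one. Thus $\Fil(\cQ_m)_\pm$ is the proper non-zero step of $\ext^m\D(\cP)_\pm$ tensored with $D_m[1/p]_\pm$. By \eqref{fil.eq}, we have $\Fil(\cP)=(\ker Y,\im Y)$. The two steps are therefore
\[
\ext^m\ker Y=\im(2\pi-Y^{(m)})\qquad\text{and}\qquad\im Y\wedge\ext^{m-1}\D(\cP)_-=\im Y^{(m)}.
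\]
By \eqref{fil.eq} again, these are the two components of $\Fil(Y^{(m)}-\pi)$.
\end{proof}

\begin{cor}\label{constant.cor}
An abelian scheme $B$ over $\sT'$ with $p$-exterior generic fiber is constant along every lift of $\xi$.
\end{cor}
\begin{proof}
By the Serre--Tate theorem, it suffices to treat $\cQ_0$ and each $\cQ_m$. The Tate module of $\cQ_0$ is pulled back from $K$. Tate's full faithfulness theorem over normal bases \cite[Thm.~4]{Tat67} then shows that $\cQ_0$ is pulled back from $\cO_K$.

For $m>0$, apply Proposition~\ref{hodge.prop} with $\sT^\sharp=\sT'$. Along $\xi$ we have $\pi=0$ and $Y^{(m)}=m\ve=0$. Hence $\Fil(\cQ_m)=u\,\D(\cQ_m)$ over $k[\ve]$. The crystalline trivialization of $\D(\cQ_m)$ over $k[\ve]$ commutes with $u$, so it carries this filtration to the constant one. By Grothendieck--Messing theory, the deformation is trivial.
\end{proof}

\section{Consequences for the Hodge morphism}\label{main.sec}

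Let $(G,X)$ be of type (A) or (D). Let $\sK_p\subset G(\Q_p)$ be any compact open subgroup containing the image of $H(\fo)$. The parahoric subgroup and the stabilizer of the corresponding special vertex are examples. Choose any Hodge embedding $(V,\psi)$, any neat level $\sK=\sK_p\sK^p$, and any $\sK$-stable lattice $\Lambda$ on which $\psi$ is integral. Let $\cA$ be the Siegel moduli scheme for $\Lambda$ and any neat prime-to-$p$ level containing $\sK^p$. Let $\sS$ be the normalization of $\cA$ in $\Sh_\sK(G,X)$, and let $B$ be the universal abelian scheme over it. If $\Sh_\sK(G,X)\to\cA_E$ is a closed immersion, this is the scheme $\sS$ of the introduction. For the stabilizer level, that can always be arranged \cite[Lem.~2.1.2]{Kis10}.

\subsection{Mapping the unitary scheme to $\sS$}
By \eqref{mu.eq}, the homomorphism $\iota$ induces a holomorphic map $X_n\to X^+$ sending $J$ to $h_0$. For $N$ sufficiently divisible, $\Delta$ maps into $\sK$, and we get a map $\sT(\C)\to\Sh_\sK(G,X)(\C)$. It is algebraic by Borel's theorem \cite{Bor72}. After enlarging $K\supset K_0$, it comes from a morphism $f\colon\sT_K\to\sS_K$.

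The pullback of $B$ along $f$ is $p$-exterior by Lemma~\ref{data.lem}\,(2). In case (A), the central $p$-torsion acts trivially on $V$, which forces $p\mid m$. In case (D), the vector representation restricts to the sum of $\ext^2$ and a trivial representation. The abelian variety $B_a$ has complex multiplication, so we may assume that it has good reduction over $K$.

\begin{prop}\label{extend.prop}
The morphism $f$ extends to a morphism $f\colon\sT\to\sS_{\cO_K}$.
\end{prop}
\begin{proof}
Let $\sT^\sharp$ be the normalization of the closure of the graph of $f$ in $\sT\times\sS_{\cO_K}$. Since $\sT$ is normal, it suffices to show that $\sT^\sharp\to\sT$ is finite.

Let $\ell\ne p$ be a prime. For each $j$, there is a connected finite \'etale cover of $\sT$, of level $N\ell^{j'}$, on which $B[\ell^j]$ has trivial geometric monodromy. The Galois action on $B_a[\ell^j]$ is trivial by good reduction. Hence $T_\ell B$ extends to a local system on $\sT$. By the N\'eron--Ogg--Shafarevich criterion \cite[7.4/5]{BLR}, $B$ has good reduction at every discrete valuation of the function field which is centered on $\sT$. The polarization and the level structure extend too, and $\sS\to\cA$ is finite. By the valuative criterion, $\sT^\sharp\to\sT$ is proper.

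Let $Z$ be the fiber over a $k$-point of $\sT$. By Proposition~\ref{hodge.prop}, the vector bundle $\Lie B$ is trivial on $Z$. On the other hand, $Z\to\cA_k$ is finite, and $(\det\Lie B)^{-1}$ is ample on $\cA_k$ \cite[Ch.~IX]{MB85}. Since $Z$ is proper, it is finite.
\end{proof}

\subsection{The tangent vector survives}

\begin{prop}\label{survive.prop}
The tangent vector $f\circ\xi$ of $\sS\otimes k$ is non-zero.
\end{prop}
\begin{proof}
By Lemma~\ref{lattice.lem}, the lattice $\Lambda\otimes\Z_p$ has a non-zero isotypic summand $W\otimes\fo$, with $W=W_\lambda\otimes\Z_p^c$. Let $\Gamma$, $\mu$ and $M$ be as in Section~\ref{eta.sec}. By Lemma~\ref{data.lem}\,(3), we can and do form $M$, $M^\nu$ and $\eta$ over $\cO_{K_0}$.

The center of $\End_{G_\scon}(V)$ commutes with $G$, and so acts on $B$ up to isogeny. Hence our summand defines an $\fo$-factor $\cQ$ of $B$ over $\sS$. Both $G_\scon$ and the center of $G$ act on $W\otimes\fo[1/p]$ through $\mathbf\Gamma$. So $\sK_p$ acts through $\Gamma(\fo)$, and the monodromy of $T_p\cQ$ lies in $\Gamma(\fo)$.

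Over $\sT$ the monodromy is smaller. Let $\Gamma'\subset\Gamma$ be the Levi subgroup generated by the standard maximal torus, $\iota(\SL_n)$ and $\GL_c$. It maps to $\PGL_n$ by conjugation on $\iota(\SL_n)$. Put
\[
\Gamma''=\Gamma'\times_{\PGL_n}\GL_n\subset\GL(W\oplus\Z_p^n),\qquad\mu''=(\mu,\mu_n).
\]
This is a reductive group, and $\mu''$ is a cocharacter of it by \eqref{mu.eq}. The geometric monodromy of $T_p(\cQ\times\cP)$ on $\sT_K$ lies in the diagonal subgroup $\SL_n(\fo)\subset\Gamma''(\fo)$. The Mumford--Tate group of $B_a\times A_a$ consists of pairs in the diagonal tori of $G$ and $\GL(V_n)$ which act in the same way on $\Res_{F/\Q}\SU_n$. After enlarging $K$, the Galois action at $a$ factors through this group, by the theory of complex multiplication. So it lies in $\Gamma''(\fo)$ and commutes with $\mu''$.

The Hodge cocharacter at $a$ is $(\mu,\mu^{-1})$ modulo the center, and it has only two weights on $V$. Hence $\Lie\cQ_a\otimes\C$ is the sum of $W^1\otimes\C$, on which $u=\pi$, and $W^0\otimes\C$, on which $u=-\pi$. The same holds for $\cP_a$ and $\mu_n$.

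Let $R_0$ be the completed local ring of $\sS_{\cO_{K_0}}$ at $f(x)$. It is normal, since $\sS$ is normal and $\cO_{E,(v)}\to\cO_{K_0}$ is a regular homomorphism of excellent rings. Let $R$ be the completed local ring of $\sT$ at $x$. We have shown that $\cQ$ over $R_0$ is of type $(\Gamma,\mu)$, and that $\cQ\times\cP$ over $R$ is of type $(\Gamma'',\mu'')$.

Choose a $\Gamma$-basis over $R_0$ and a $\Gamma''$-basis over $R$. The latter consists of a $\Gamma$-basis of $\D(\cQ)$ and a basis of $\D(\cP)$. Corollary~\ref{map.cor} gives morphisms
\[
g_0\colon\Spec R_0\to M^\nu,\qquad g\colon\Spec R\to M^\nu .
\]
By Proposition~\ref{basis.prop}, we have $g=\gamma\cdot(g_0\circ f)$ for some $\gamma\in\mathbf\Gamma(R)$.

We compute $\eta\circ g$. By Corollary~\ref{map.cor} and Lemma~\ref{chart.lem} for $\Gamma''$, the Hodge filtration of $\cQ\times\cP$ at a classical point is given by a conjugate of $\mu''$. The group $\Gamma''$ is the product of its normal subgroup $\SL_n$ and the centralizer of $\mu''$. So the conjugating element can be taken to be some $s\in\SL_n(\bar K)$. At this point $Y=2\pi\Ad(s)E_{11}$, and
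\[
\eta\circ g=2\pi\big(\Ad(\iota s)e_\mu-e_\mu\big)=d\iota\,(Y-2\pi E_{11}).
\]
The two outer terms lie in $\Lie H\otimes R$ and agree at all classical points, so they are equal. Therefore
\[
\eta\circ g\circ\xi=\ve\cdot d\iota(1).
\]
Here $1\in\mathfrak{sl}_n(k)$ is the identity matrix, and $d\iota(1)\neq0$ because $\iota$ is a closed immersion. Thus $g\circ\xi$ is not constant.

Suppose that $f\circ\xi$ were constant. Then $g_0\circ f\circ\xi$ would be a constant point $y'\in M^\nu(k)$ over $y$. The smooth connected group $\mathbf\Gamma_k$ fixes $y$, and so fixes each of the finitely many points over it. Hence $g\circ\xi=\gamma(\xi)\cdot y'=y'$ would be constant, which is a contradiction.
\end{proof}

\begin{thm}\label{main.thm}
For every datum of type \textup{(A)} or \textup{(D)} and all choices above, the morphism $\sS\to\cA$ is ramified at $f(x)$. If $\Sh_\sK(G,X)\to\cA_E$ is a closed immersion, then $\sS^-$ is not normal and its special fiber is not reduced.
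\end{thm}
\begin{proof}
The vector $f\circ\xi$ is non-zero by Proposition~\ref{survive.prop}, and $B$ is constant along it by Corollary~\ref{constant.cor}. A polarization or a prime-to-$p$ level structure lifts in at most one way. So the image of $f\circ\xi$ in $\cA$ is zero.

If $\sS^-$ were normal, then $\sS\to\cA$ would be a closed immersion. Finally, a flat scheme of finite type over a discrete valuation ring with normal generic fiber and reduced special fiber is normal \cite[Prop.~9.2]{PZ13}.
\end{proof}

Together with Lemma~\ref{data.lem}\,(1), this proves Theorem~\ref{A}.

\section{Arbitrary abelian schemes in type $D$}\label{D.sec}

We keep the notation of Section~\ref{main.sec}. The tangent vector $f\circ\xi$ does not change when $K$ is enlarged.

\begin{thm}\label{D.thm}
Assume that $(G,X)$ is of type \textup{(D)}. Let $\sS'\to\sS_{\cO_K}$ be finite \'etale, and let $B'$ be any abelian scheme over $\sS'$. Then $B'$ is constant along every lift of the non-zero tangent vector $f\circ\xi$.
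\end{thm}
\begin{proof}
The lift determines a lift of $\xi$ to a connected component $\sT'$ of $\sT\times_{\sS_{\cO_K}}\sS'$. By Corollary~\ref{constant.cor}, it suffices to show that $B'$ becomes $p$-exterior on a connected finite \'etale cover of $\sT'$.

The space $\sT'(\C)$ maps to a component of $\sS'(\C)$, which is an arithmetic quotient of $X^+$. The group $G_\scon$ is simply connected and almost $\Q$-simple, of real rank $r-1\geq2$. By Margulis superrigidity \cite[Ch.~VIII, Thm.~B]{Mar91}, the monodromy on $H_1(B'_a(\C),\Q)$ agrees on some arithmetic subgroup of $G_\scon(\Q)$ with an algebraic representation $\rho$ of $G_\scon$.

Each irreducible constituent of $\rho_\C$ defines an irreducible local system. It carries a homogeneous polarizable complex variation of Hodge structure, whose Hodge types are indexed by the weights of $(\mu,\mu^{-1})$. By \cite[Prop.~1.13]{Del87}, such a variation on an irreducible local system is unique up to renumbering, and every polarizable variation is a sum of these, tensored with constant Hodge structures. The variation of $B'$ has only two Hodge types. By Lemma~\ref{data.lem}\,(2), every non-trivial constituent of $\rho_\C$ is therefore a vector representation. So every non-trivial constituent of $\rho\circ\iota$ is a second exterior power.

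It remains to remove a finite discrepancy. Let $\sigma$ be the monodromy representation of $\Delta'$ on $H_1(B'_a(\C),\Q)$. It agrees with $\rho\circ\iota$ on a normal subgroup $\Delta_1$ of finite index. For $\delta\in\Delta'$, put
\[
\nu(\delta)=\rho(\iota\delta)^{-1}\sigma(\delta).
\]
This element commutes with $\rho(\iota\Delta_1)$, and hence with $\rho(\iota\Delta')$ by Zariski density. So $\nu$ is a homomorphism with finite image. Pass to a connected finite \'etale cover of $\sT'$ which trivializes $B'[3]$ and $A[3^j]$. For large $j$, both $\sigma(\delta)$ and $\rho(\iota\delta)$ then preserve $T_3B'_a$ and are trivial modulo $3$. The same holds for $\nu(\delta)$, which has finite order and is therefore trivial. Thus $B'$ is $p$-exterior on this cover.
\end{proof}

A morphism from $\sS'$ to a moduli stack of polarized abelian varieties therefore kills every lift of $f\circ\xi$. The canonical model with special parahoric level is one of the schemes $\sS$ of Section~\ref{main.sec}, by its construction in \cite{PR24,DvHKZ}. This proves Theorem~\ref{B}.

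\end{document}
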